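\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rdet}{\operatorname{det}_{\infty}}

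\begin{document}

\title[Linear spheres and the Hasse-Weil zeta function]{Linear spheres
in topological Hochschild homology and the Hasse-Weil zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

In this paper, we give a short proof of Hesselholt's
theorem~\cite[Theorem~A]{hesselholt} that the zeta function of a smooth
and proper scheme over a finite field is a quotient of regularized
determinants on its periodic topological cyclic homology. The main point
is that the circle action on topological Hochschild homology can be put
in triangular form, one sphere at a time, by an elementary obstruction
argument.

Let $k$ be a finite field of characteristic $p$ with $q$ elements and
let $W$ be its ring of Witt vectors. The circle group $\T$ acts on the
topological Hochschild spectrum $\THH(X)$ of a $k$-scheme $X$, and
$\TP_*(X)$ denotes the homotopy groups of the Tate spectrum
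$\THH(X)^{t\T}$. For the field itself, one has
$$\THH_*(k) = k[u], \qquad \TP_*(k) = W[v^{\pm1}]$$
with $u$ of degree $2$ and $v$ of degree $-2$. We fix an arbitrary
embedding $\iota \colon W \to \C$ and write
$$V_*(X) = \TP_*(X) \otimes_{W,\iota} \C.$$
This is an anticommutative graded algebra over
$\Lambda = \C[v^{\pm1}]$, and the $q$th power Frobenius
$\Fr_q \colon X \to X$ induces a $\Lambda$-algebra endomorphism
$\Fr_q^*$ of it.

\begin{bigthm}[Hesselholt]\label{main}Let $X$ be a scheme smooth and
proper over $k$. Each $V_j(X)$ is finite dimensional, and there exists a
degree-preserving $\C$-linear endomorphism $\Theta$ of $V_*(X)$ such
that
$$q^{\Theta} = \Fr_q^* \qquad \text{and} \qquad
\Theta(vx) = \tfrac{2\pi i}{\log q} \cdot vx + v \cdot \Theta(x)$$
for all $x \in V_*(X)$. For every such $\Theta$, there is an equality of
meromorphic functions on the complex plane
$$\zeta(X,s) =
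\frac{\rdet(s \cdot \id - \Theta \mid V_{\operatorname{od}}(X))}
{\rdet(s \cdot \id - \Theta \mid V_{\operatorname{ev}}(X))}.$$
\end{bigthm}

The second condition on $\Theta$ is the Leibniz rule for multiplication
by $v$. It holds for every graded derivation with
$\Theta(v) = \frac{2\pi i}{\log q} \cdot v$, which is the hypothesis
in~\cite{hesselholt}, and it is the rule by which $\Theta$ is
constructed there.\footnote{\,One cannot always have the Leibniz rule
for all products. If $X = \Spec(\F_{q^2})$, then the $\C$-algebra
$V_0(X) = \C \times \C$ has no nonzero derivations, whereas $\Fr_q^*$
exchanges the two factors.} It does not depend on the choice of the
generator $v$.

The original proof compares $\TP_*(X)$ to crystalline cohomology by way
of the de~Rham-Witt complex and then applies Berthelot's trace
formula.\footnote{\,The comparison can also be obtained from the
filtration of Bhatt-Morrow-Scholze~\cite{bms}.} The work closest to ours
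is that of Tabuada~\cite{tabuada1,tabuada2} and
Antieau-Mathew-Nikolaus~\cite{amn}. Tabuada uses noncommutative motives
to deduce the trace formula from the K\"{u}nneth theorem for $\TP$ of
Blumberg-Mandell~\cite{bm2}, so that the difficulty moves to the latter
theorem. Antieau, Mathew, and Nikolaus give two shorter proofs of it.
The first uses a unipotence theorem to identify $\THH(k)$-modules with
$\T$-action with complete modules over $\THH(k)^{h\T}$, and then appeals
to a derived Nakayama lemma and to the regularity of the ring
$\pi_*(\THH(k)^{h\T})$. The second uses an equivariant map of
$\mathbb{E}_{\infty}$-rings $W \to \THH(k)$ to exhibit $\TP$ as a
$p$-adic lift of periodic cyclic homology.

We also obtain the trace formula from a K\"{u}nneth formula, and as
in~\cite{amn}, we prove the latter by building $\THH(X)$ from modules
for which it is evident. What is new is the way these modules are found,
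which we now outline. Let $M$ be a $\THH(k)$-module with $\T$-action
such that $\pi_*(M)$ is finitely generated over $k[u]$. If $\pi_*(M)$
has rank zero, then it is finite, and the Tate spectrum of $M$ vanishes
once $p$ is inverted. If the rank is positive, then we choose a nonzero
class of high degree and try to represent it by an equivariant map. The
obstruction is an equivariant map to $M$ from a suspension of $S^{\C}$.
If it is nonzero, then it does not extend to the suspension of the
contractible space $S^{\C^{\infty}}$, so an attempt to extend it stops at
some $S^{\C^j}$, and it stops precisely because the map reached is
nonzero in $\pi_*(M)$. In either case, we have an equivariant map from a
sphere to $M$ whose class is not torsion. Coning it off lowers the rank
by one, and the K\"{u}nneth formula follows by induction.

This argument is Lemma~\ref{sphere} and Proposition~\ref{kunneth} below,
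and it takes the place of the K\"{u}nneth theorems of~\cite{amn,bm2}.
Once the rings $\THH_*(k)$ and $\TP_*(k)$ are known, as every proof
requires, it uses only that the Tate spectrum is exact, is
multiplicative, and vanishes on induced spectra. We need no complete
modules, no comparison with another cohomology theory, no Tate spectral
sequence, and no cyclotomic structure.

The remaining steps are known in substance, and we prove them so that
the paper contains the entire argument. They are the non-equivariant
properties of $\THH(X)$ in Section~\ref{thhsection}; the classical
calculation with the class of the diagonal~\cite{kleiman} in
Section~\ref{tracesection}, for which no category of motives is
necessary; and Deninger's formula for an Euler
factor~\cite[Corollary~2.8]{deninger} in Section~\ref{detsection}.

\section{Linear spheres}\label{spheresection}

In this section, we prove two lemmas about the stable $\infty$-category
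$\operatorname{Fun}(B\T,\operatorname{Sp})$ of spectra with $\T$-action.
We write $[-,-]$ for homotopy classes of maps in this category and
$\pi_*(M)$ for the homotopy groups of the spectrum underlying $M$.
Equivalences and colimits are detected on underlying spectra.

By a \emph{linear sphere} we mean an object $\Sigma^nS^{\C^j}$ with
$n \in \Z$ and $j \geqslant 0$, where $S^{\C^j}$ is the suspension
spectrum of the one-point compactification of $\C^j$ with the scalar
action of $\T$. Its underlying spectrum is a sphere of dimension $n+2j$.
Since $\T$ is the unit sphere in $\C$, there is a cofibration sequence
\begin{equation}\label{cofibration}
\T_+ \longrightarrow S^0 \longrightarrow S^{\C}.
\end{equation}

\begin{lemma}\label{sphere}Let $M$ be a spectrum with $\T$-action. If
$\pi_{n+1}(M) \neq 0$, then there exist a linear sphere $S$ of dimension
$d > n$ and an equivariant map $S \to M$ whose class in $\pi_d(M)$ is
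nonzero.
\end{lemma}

\begin{proof}Let $S_j = \Sigma^nS^{\C^j}$. An equivariant map
$\T_+ \otimes S_j \to M$ is the same as a non-equivariant map
$S_j \to M$. Hence, tensoring~\eqref{cofibration} with $S_j$ and mapping
to $M$, we obtain an exact sequence
$$[\Sigma S_j,M] \to \pi_{n+2j+1}(M) \to [S_{j+1},M] \to [S_j,M] \to
\pi_{n+2j}(M),$$
in which the first and the last map forget the action. Suppose that the
conclusion fails. Then the first map is zero for $j = 0$, so
$\pi_{n+1}(M)$ injects into $[S_1,M]$. The last map is zero for all
$j \geqslant 1$, so the maps in the tower
$$\cdots \to [S_3,M] \to [S_2,M] \to [S_1,M]$$
are surjective. Thus $[S_1,M]$ is a quotient of the limit of the tower,
which, by the Milnor sequence, is a quotient of
$[\operatorname{colim}_jS_j,M]$. But $\operatorname{colim}_jS_j$ is
zero, because the connectivity of $S_j$ tends to infinity. So
$\pi_{n+1}(M) = 0$, a contradiction.
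\end{proof}

The device of extending a map over larger and larger representation
spheres until it becomes non-equivariantly essential is familiar from
the equivariant description of Mahowald's root invariant;
see Bruner-Greenlees~\cite{brunergreenlees}.

We recall from~\cite{greenleesmay} and~\cite[Section~I.4]{ns} that the
Tate spectrum $M \mapsto M^{t\T}$ is an exact and lax symmetric monoidal
functor from spectra with $\T$-action to spectra and that
$(\T_+ \otimes M)^{t\T} = 0$ for every $M$.

\begin{lemma}\label{tate}Let $M$ be a spectrum with $\T$-action.
\begin{enumerate}
\item[(i)]The inclusion $S^0 \to S^{\C^j}$ induces an equivalence
$M^{t\T} \to (S^{\C^j} \otimes M)^{t\T}$.
\item[(ii)]If $M$ has only finitely many nonzero homotopy groups, each
annihilated by $p$, then $\pi_*(M^{t\T})$ is annihilated by a power of
$p$.
\end{enumerate}
\end{lemma}

\begin{proof}For $j = 1$, part~(i) follows by
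tensoring~\eqref{cofibration} with $M$, and the general case follows by
iteration. In part~(ii), the Postnikov tower presents $M$ as a finite
iterated extension of suspensions of Eilenberg-MacLane spectra of
$\F_p$-vector spaces. The action on these is trivial, as $B\T$ is simply
connected, so multiplication by $p$ is equivariantly null on each of
them. The claim follows by exactness.
\end{proof}

\section{Topological Hochschild homology of schemes}\label{thhsection}

In this section, we state the facts about topological Hochschild
homology that we take from the literature and draw two standard
consequences. From now on, all schemes are smooth, separated, and of
finite type over $k$, and all morphisms and products of schemes are over
$k$.
\begin{enumerate}
\item[(1)]The functor $\THH$ from small idempotent complete stable
$\infty$-categories to spectra with $\T$-action is lax symmetric
monoidal and preserves finite products; see~\cite[Section~6]{bgt},
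\cite{bm1}, and the summary in~\cite[Section~3]{amn}. Hence,
$\THH(Y) = \THH(\Perf(Y))$ is an $\mathbb{E}_{\infty}$-ring with
$\T$-action, contravariant in the scheme $Y$. For $Y = \Spec(R)$, it is
the realization of the cyclic bar construction
$[n] \mapsto R^{\otimes(n+1)}$, formed in spectra.
\item[(2)]If $Y = U \cup U'$ is an open covering, then $\THH(Y)$ is the
homotopy pullback of $\THH(U)$ and $\THH(U')$ over
$\THH(U \cap U')$~\cite[Theorem~1.1]{bm1}.
\item[(3)]One has $\THH_*(k) = k[u]$ by B\"{o}kstedt's theorem, and
$\TP_*(k) = W[v^{\pm1}]$; see~\cite[Section~5]{hm}
or~\cite[Section~6]{bms}.
\end{enumerate}

A morphism $g \colon Z \to Y$ induces a map of graded $\Lambda$-algebras
$g^* \colon V_*(Y) \to V_*(Z)$. If $g$ is proper, then $Rg_*$ preserves
perfect complexes, since our schemes are regular. It therefore induces a
degree-preserving map $g_* \colon V_*(Z) \to V_*(Y)$, and these maps are
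compatible with composition.

\begin{lemma}\label{push}Let $g \colon Z \to Y$ be a proper morphism.
\begin{enumerate}
\item[(i)]For $y \in V_*(Y)$ and $z \in V_*(Z)$, one has
$g_*(g^*(y) \cdot z) = y \cdot g_*(z)$.
\item[(ii)]Let $h \colon Y' \to Y$ be Tor-independent of $g$ and suppose
that $Z' = Y' \times_Y Z$ is smooth. If $g' \colon Z' \to Y'$ and
$h' \colon Z' \to Z$ are the projections, then $h^*g_* = g'_*h'^*$.
\item[(iii)]If $g$ is finite and $g_*\mathcal{O}_Z$ is free of rank $m$,
then $g_*(1) = m$.
\end{enumerate}
\end{lemma}

\begin{proof}By the projection formula and base-change for perfect
complexes~\cite[Section~2.5]{tt}, the functor $Rg_*$ is
$\Perf(Y)$-linear and $Lh^*Rg_* \simeq Rg'_*Lh'^*$. Applying~(1), we
obtain~(i) and~(ii). In~(iii), the functor $Rg_*Lg^*$ is the direct sum
of $m$ copies of the identity. Since $\THH$ preserves finite products,
this functor induces multiplication by $m$.
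\end{proof}

We abbreviate $A = \THH(k)$. The next lemma concerns underlying spectra
only.

\begin{lemma}\label{finite}Let $X$ be a scheme smooth and proper over
$k$.
\begin{enumerate}
\item[(i)]The equivariant map
$\THH(X) \otimes_A \THH(X) \to \THH(X \times X)$ given by the product of
$\pr_1^*$ and $\pr_2^*$ is an equivalence.
\item[(ii)]The graded $k[u]$-module $\THH_*(X)$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}For commutative $k$-algebras $R$ and $R'$, the canonical
maps
$$\THH(R) \otimes_A \THH(R') \to \THH(R \otimes_k R'), \qquad
\THH(R) \otimes_A k \to \HH(R/k)$$
are equivalences, because the corresponding maps of cyclic bar
constructions are equivalences in each simplicial degree. From the first
of these and~(2), we find by induction on the number of affine open
subsets needed to cover $Y$ and $Z$ that
$\THH(Y) \otimes_A \THH(Z) \to \THH(Y \times Z)$ is an equivalence for
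all $Y$ and $Z$. This proves~(i).

To prove~(ii), we choose a finite affine open covering of $X$. By~(2),
it expresses $\THH(X)$ as a finite limit of connective spectra
$\THH(R)$, so $\THH_*(X)$ is bounded below. By~(3), the cofiber $C$ of
multiplication by $u$ on $\THH(X)$ is $\THH(X) \otimes_A k$, and this is
the corresponding limit of the spectra $\HH(R/k)$. Since
$\HH_j(R/k) = \Omega_{R/k}^j$ for smooth $R$~\cite{hkr}, the \v{C}ech
spectral sequence reads
$$H^i(X,\Omega_{X/k}^j) \Rightarrow \pi_{j-i}(C).$$
As $X$ is proper, we see that $\pi_*(C)$ has finite total dimension over
$k$, and so does its subspace $\THH_*(X)/u\THH_*(X)$. By induction on
the degree, homogeneous lifts of a basis of this subspace generate
$\THH_*(X)$ over $k[u]$.
\end{proof}

\section{The K\"{u}nneth formula}\label{kunnethsection}

In this section, we carry out the induction described in the
Introduction. By an $A$-module we mean an $A$-module in spectra with
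$\T$-action, and for an $A$-module $M$, we write
$$V_*(M) = \pi_*(M^{t\T}) \otimes_{W,\iota} \C.$$
This is a graded module over $V_*(A) = \Lambda$, and the lax monoidal
structure on the Tate spectrum gives a natural map
$$\kappa_{M,N} \colon V_*(M) \otimes_{\Lambda} V_*(N) \longrightarrow
V_*(M \otimes_A N).$$

\begin{proposition}\label{kunneth}If $M$ and $N$ are $A$-modules such
that $\pi_*(M)$ and $\pi_*(N)$ are finitely generated over $k[u]$, then
$\kappa_{M,N}$ is an isomorphism.
\end{proposition}

\begin{proof}We fix $N$ and say that $M$ is good if $\kappa_{M,N}$ is an
isomorphism. The map $\iota$ is flat and every graded $\Lambda$-module
is free. Therefore, a cofibration sequence in the variable $M$ gives a
map of long exact sequences, and if two of its terms are good, then so
is the third. The modules $\Sigma^nA$ are good, and by
Lemma~\ref{tate}(i), the map $\Sigma^nA \to \Sigma^nS^{\C^j} \otimes A$
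induces isomorphisms of both the domain and the target of $\kappa$. So
$S \otimes A$ is good for every linear sphere $S$.

We proceed by induction on the rank of the $k[u]$-module $\pi_*(M)$.
Suppose that the rank is zero, so that $\pi_*(M)$ has finite total
dimension over $k$. The module $\pi_*(N)$ has a two-term resolution by
finitely generated free graded $k[u]$-modules. Hence, if we forget the
action, then $M \otimes_A N$ is the cofiber of a map between finite sums
of suspensions of $M$, and so $\pi_*(M \otimes_A N)$ also has finite
total dimension over $k$. By Lemma~\ref{tate}(ii), the domain and the
target of $\kappa_{M,N}$ are both zero.

Suppose that the rank is positive. Then $\pi_*(M)$ is nonzero in
arbitrarily high degrees, while its torsion submodule is finite
dimensional. So we can choose $n$ such that $\pi_{n+1}(M) \neq 0$ and
such that the torsion submodule vanishes in all degrees greater than
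$n$. Lemma~\ref{sphere} provides a linear sphere $S$ and an equivariant
map $S \to M$ whose class in $\pi_*(M)$ is not torsion. The induced map
of $A$-modules $S \otimes A \to M$ is injective on homotopy groups, so
the homotopy groups of its cofiber form a finitely generated
$k[u]$-module of rank one less. The cofiber is good by induction, and
$S \otimes A$ is good. Hence $M$ is good.
\end{proof}

\begin{corollary}\label{decompose}If $X$ is smooth and proper over $k$,
then every element of $V_0(X \times X)$ is a finite sum of elements
$\pr_1^*(a) \cdot \pr_2^*(b)$ with $a \in V_e(X)$, $b \in V_{-e}(X)$,
and $e \in \{0,1\}$.
\end{corollary}

\begin{proof}By Lemma~\ref{finite}, the proposition applies to
$M = N = \THH(X)$ and shows that
$a \otimes b \mapsto \pr_1^*(a) \cdot \pr_2^*(b)$ maps
$V_*(X) \otimes_{\Lambda} V_*(X)$ onto $V_*(X \times X)$. We adjust the
degree of $a$ by moving a power of $v$ from one factor to the other.
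\end{proof}

\begin{remark}The same induction proves the integral statement
of~\cite[Theorem~1.2]{amn}, which we do not need. If $\pi_*(M)$ is
concentrated in even degrees, then the homotopy fixed point spectral
sequence collapses, so every class in $\pi_*(M)$ is represented by an
equivariant map from a sphere with trivial action. It follows that
$S^{\C^j} \otimes A \simeq \Sigma^{2j}A$ and that $k$ is the cofiber of
a map of $A$-modules $\Sigma^2A \to A$. A module of rank zero is a finite
iterated extension of suspensions of $k$. So every $M$ as in
Proposition~\ref{kunneth} is a finite iterated extension of suspensions
of $A$.
\end{remark}

\section{The trace formula}\label{tracesection}

In this section, we fix a smooth and proper morphism
$f \colon X \to \Spec(k)$ and count the points of $X$ by applying
Corollary~\ref{decompose} to the class of the diagonal.

\begin{theorem}\label{trace}The $\C$-vector spaces $V_0(X)$ and $V_1(X)$
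are finite dimensional, and for every $n \geqslant 1$,
$$\# X(\F_{q^n}) = \tr((\Fr_q^*)^n \mid V_0(X)) -
\tr((\Fr_q^*)^n \mid V_1(X)).$$
\end{theorem}

\begin{proof}Let $\Delta \colon X \to X \times X$ be the diagonal. By
Corollary~\ref{decompose}, there is a finite sum decomposition
$$\Delta_*(1) = \sum_{\nu} \pr_1^*(a_{\nu}) \cdot \pr_2^*(b_{\nu})$$
with $a_{\nu}$ of degree $e_{\nu} \in \{0,1\}$ and $b_{\nu}$ of degree
$-e_{\nu}$. Let $j \in \{0,1\}$ and $x \in V_j(X)$. By
Lemma~\ref{push}(i)--(ii), we have
$$x = \pr_{1*}\Delta_*\Delta^*\pr_2^*(x)
= \pr_{1*}(\Delta_*(1) \cdot \pr_2^*(x))
= \sum_{\nu} a_{\nu} \cdot f_*(b_{\nu}x).$$
Here $f_*(b_{\nu}x) \in \Lambda$ has degree $j - e_{\nu}$, so it is a
complex number if $e_{\nu} = j$ and is zero otherwise. Thus the
$a_{\nu}$ with $e_{\nu} = j$ span $V_j(X)$, which therefore is finite
dimensional.

Let $g = \Fr_q^n$. If we apply $g^*$ to the last formula, then we obtain
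an expression for $g^*$ as a sum of maps of rank at most one, and hence,
$$\tr(g^* \mid V_j(X))
= \sum_{e_{\nu} = j} f_*(b_{\nu} \cdot g^*(a_{\nu}))
= (-1)^j \sum_{e_{\nu} = j} f_*(g^*(a_{\nu}) \cdot b_{\nu}).$$
In terms of the graph $\gamma = (g,\id) \colon X \to X \times X$, this
shows that
$$\tr(g^* \mid V_0(X)) - \tr(g^* \mid V_1(X))
= f_*\gamma^*\Delta_*(1).$$
The differential of $g$ is zero, so $\gamma$ and $\Delta$ are
transversal. Consequently, they are Tor-independent, and their fiber
product, which is the fixed point scheme $h \colon Z \to X$ of $g$, is
finite \'{e}tale over $k$. By Lemma~\ref{push}(ii)--(iii), we conclude
that
\[f_*\gamma^*\Delta_*(1) = f_*h_*(1) = \dim_k\Gamma(Z,\mathcal{O}_Z)
= \# Z(\bar{k}) = \# X(\F_{q^n}). \qedhere\]
\end{proof}

The following lemma is needed only for the existence of $\Theta$.

\begin{lemma}\label{invertible}The map $\Fr_q^*$ is an automorphism of
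$V_0(X)$ and of $V_1(X)$.
\end{lemma}

\begin{proof}Since $X$ is smooth, the morphism $\Fr_q$ is finite and
faithfully flat. So $X$ is a finite union of open subsets on each of
which $(\Fr_q)_*\mathcal{O}_X$ is free of positive rank. By
Lemma~\ref{push}(ii)--(iii), the class $c = (\Fr_q)_*(1)$ restricts to a
positive integer on each of these, and hence on any of their open
subsets. The Mayer-Vietoris sequences given by~(2) are sequences of
$V_*(X)$-modules. Therefore, the five lemma and induction on the number
of open subsets show that multiplication by $c$ is bijective on
$V_*(X)$. Since $(\Fr_q)_*\Fr_q^*(x) = x \cdot c$, the map $\Fr_q^*$ is
injective, and the spaces in question are finite dimensional.
\end{proof}

\section{Regularized determinants}\label{detsection}

In this section, we derive Deninger's formula from Euler's product for
the sine function and prove Theorem~\ref{main}.

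We use the conventions of~\cite[Section~1]{deninger}. Complex powers and
logarithms are formed with
$-\pi < \operatorname{Arg}(\lambda) \leqslant \pi$. Let $\Psi$ be an
endomorphism of a $\C$-vector space $E$ of countable dimension whose
generalized eigenspaces have finite dimensions $m_{\lambda}$. Suppose
that $\sum_{\lambda \neq 0}m_{\lambda}\lambda^{-w}$ converges absolutely
for large $\operatorname{Re}(w)$ and continues to a function
$\zeta_{\Psi}(w)$ that is meromorphic on an open right half-plane
containing $0$ and holomorphic at $0$. Then $\rdet(\Psi \mid E)$ is
defined to be $\exp(-\zeta_{\Psi}'(0))$ if $m_0 = 0$ and to be zero
otherwise.

\begin{lemma}\label{euler}Let $z \in \C$. The series
$$\Phi_z(w) = \sum_{\lambda \in z + 2\pi i\Z,\ \lambda \neq 0}
\lambda^{-w}$$
converges absolutely for $\operatorname{Re}(w) > 1$ and continues
holomorphically to $\operatorname{Re}(w) > -1$. If $z \notin 2\pi i\Z$,
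then $\Phi_z(0) = 0$ and $\exp(-\Phi_z'(0)) = 1 - e^{-z}$.
\end{lemma}

\begin{proof}The convergence is clear. If $z \in 2\pi i\Z$, then
$\Phi_z$ is the entire function
$$\Phi_0(w) = 2(2\pi)^{-w}\cos(\pi w/2)\,\zeta(w),$$
where $\zeta(w)$ is the Riemann zeta function. The latter has residue
$1$ at $w = 1$ and satisfies $\zeta(0) = -\frac{1}{2}$ and
$\zeta'(0) = -\frac{1}{2}\log(2\pi)$, whence
$$\Phi_0(0) = -1, \qquad \Phi_0'(0) = 0, \qquad
\Phi_0(1) = -\tfrac{1}{2}.$$
If $z \notin 2\pi i\Z$, then we let $\omega$ range over the nonzero
elements of $2\pi i\Z$ and write
$$\Phi_z(w) = z^{-w} + \Phi_0(w) - wz\,\Phi_0(w+1) +
\sum_{\omega}R_{\omega}(w),$$
where $R_{\omega}(w) = (z+\omega)^{-w} - \omega^{-w} +
wz\,\omega^{-w-1}$. For $\lvert\omega\rvert > 2\lvert z\rvert$, the
segment from $\omega$ to $z + \omega$ does not meet the real axis, and
Taylor's formula shows that
$R_{\omega}(w) = O(\lvert\omega\rvert^{-\operatorname{Re}(w)-2})$,
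locally uniformly in $w$. So the sum converges locally uniformly for
$\operatorname{Re}(w) > -1$, which gives the continuation and allows us
to differentiate term by term. For every $\omega$, we have
$R_{\omega}(0) = 0$ and
$\exp(-R_{\omega}'(0)) = (1 + z/\omega)e^{-z/\omega}$. Hence
$\Phi_z(0) = 0$, and pairing $\omega$ with $-\omega$, we find that
\[\exp(-\Phi_z'(0))
= ze^{-z/2}\prod_{n \geqslant 1}\Big(1 + \frac{z^2}{4\pi^2n^2}\Big)
= 2e^{-z/2}\sinh(z/2) = 1 - e^{-z}. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]Let $j \in \{0,1\}$. For every
integer $n$, multiplication by $v^n$ is an isomorphism of $V_j(X)$ onto
$V_{j-2n}(X)$ that commutes with $\Fr_q^*$. So all of these spaces are
finite dimensional by Theorem~\ref{trace}. The Leibniz rule in the
statement is equivalent to the requirement that
\begin{equation}\label{shift}
\Theta(v^nx) = v^n\big(\Theta(x) + \tfrac{2\pi i n}{\log q} \cdot x\big)
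\end{equation}
for all such $j$ and $n$ and all $x \in V_j(X)$. By
Lemma~\ref{invertible}, we can choose endomorphisms $\Theta$ of $V_0(X)$
and $V_1(X)$ with $q^{\Theta} = \Fr_q^*$. If we extend them
by~\eqref{shift}, then $q^{\Theta} = \Fr_q^*$ holds in every degree.
This proves existence.

Now let $\Theta$ be any endomorphism as in the statement and let
$s \in \C$. Let $\alpha$ range over the eigenvalues of $\Theta$ on
$V_j(X)$, counted with algebraic multiplicity, and put
$z(\alpha) = (s - \alpha)\log q$. By~\eqref{shift}, the eigenvalues of
$\Psi = s \cdot \id - \Theta$ on $E_j = \bigoplus_n V_{j-2n}(X)$ are the
numbers $(z(\alpha) - 2\pi i n)/\log q$. They have finite
multiplicities, and
$$\zeta_{\Psi}(w) = (\log q)^w\sum_{\alpha}\Phi_{z(\alpha)}(w).$$
So by Lemma~\ref{euler}, the regularized determinant is defined, and
$$\rdet(s \cdot \id - \Theta \mid E_j)
= \prod_{\alpha}(1 - q^{\alpha - s})
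= \det(\id - q^{-s}\Fr_q^* \mid V_j(X)).$$
Indeed, if some $z(\alpha)$ lies in $2\pi i\Z$, then both sides of the
first equality are zero; and if not, then every $\Phi_{z(\alpha)}(0)$
vanishes, so the factor $(\log q)^w$ does not affect
$\zeta_{\Psi}'(0)$. In particular, the regularized determinants on
$E_0 = V_{\operatorname{ev}}(X)$ and $E_1 = V_{\operatorname{od}}(X)$
are entire functions of $s$. Finally, for large $\operatorname{Re}(s)$,
Theorem~\ref{trace} gives
$$\zeta(X,s) = \exp\Big(\sum_{n \geqslant 1}\# X(\F_{q^n})
\frac{q^{-ns}}{n}\Big)
= \frac{\det(\id - q^{-s}\Fr_q^* \mid V_1(X))}
{\det(\id - q^{-s}\Fr_q^* \mid V_0(X))}.$$
The right-hand side is a meromorphic continuation of $\zeta(X,s)$ to
$\C$, and we have just identified it with the quotient in the statement.
\end{proof}

\end{document}
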